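\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Endpoint scattering for a Dirac--Hartree equation]{Scattering and ill-posedness at the $L^2$ endpoint for a Dirac equation with Hartree type nonlinearity in $\R^{1+3}$}
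\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global well-posedness and scattering for the equation
$$(-i\gamma^\mu\partial_\mu+m)\psi=\Big(\frac{e^{-|x|}}{|x|}\ast(\overline\psi\psi)\Big)\psi\quad\text{in }\R^{1+3},\qquad m\ge0,$$
for $L^2$ data of any size whose dyadic pieces are uniformly small in a logarithmically weighted norm. The weight is the square root of the logarithm of the frequency or of the angular frequency, whichever is smaller. This covers the known small data classes with positive Sobolev or angular regularity. The weight is optimal: with a more slowly growing one, and in particular in $L^2$ itself, the flow is not uniformly continuous on any ball about the origin. The proofs use Strichartz estimates, flux estimates across monotone staircases, and an approximation of colliding beams by the Thirring model.
\end{abstract}

\maketitle
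\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preliminary}
This paper concerns the Cauchy problem
\begin{equation}\label{Dirac}
(-i\gamma^\mu\partial_\mu+m)\psi=\big(V\ast(\overline\psi\psi)\big)\psi,\qquad \psi(0)=\psi_0,
\end{equation}
for $\psi:\R^{1+3}\to\C^4$. Here $m\ge0$, $V(x)=e^{-|x|}/|x|$, the $\gamma^\mu$ are the Dirac matrices in the standard representation, and $\overline\psi=\psi^\dagger\gamma^0$. For the relation of \eqref{Dirac} to the Dirac--Klein--Gordon system see \cite{T}. The charge $\norm{\psi(t)}_{L^2}^2$ is conserved. At small scales the mass is negligible and $V$ is the Coulomb potential. The resulting equation is invariant under $\psi\mapsto\lambda^{3/2}\psi(\lambda t,\lambda x)$, so $L^2$ is the critical space.

Tesfahun \cite{T} and, independently, Yang \cite{Y} proved small data scattering in $H^s$ for every $s>0$. Yang also showed that the flow is not $C^3$ when $s<0$. At $s=0$, let $|\Omega|=(-\Delta_{S^2})^{1/2}$ and $L^{2,\sigma}=\langle\Omega\rangle^{-\sigma}L^2$. Small data scattering in $L^{2,\sigma}$, $\sigma>0$, is due to Cho, Hong and Lee \cite{CHL} for $m>0$ and to Hong \cite{H} for $m=0$. Conditional large data results in these spaces are given in \cite{CHL2}. In two dimensions small $L^2$ data scatter when $m>0$ \cite{CL}. In three dimensions the case of $L^2$ was left open in \cite{T,CHL}.

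We show that $L^2$ misses the range of Lipschitz well-posedness by exactly half a power of a logarithm. Let $P_\lambda$, $\lambda=1,2,4,\dots$, be the Littlewood--Paley projections and $D=-i\nabla$. For a nondecreasing weight $w:[0,\infty)\to[1,\infty)$ put
$$
\norm f_{B^w}=\sup_\lambda\norm{w(\min\{\lambda,|\Omega|\})P_\lambda f}_{L^2},\qquad
\norm f_{H^w}=\norm{w(|D|+|\Omega|)f}_{L^2}.
$$
We write $\cB$ for $B^w$ with $w(r)=\log^{1/2}(e+r)$. Our results are the following.

\begin{theorem}\label{thm1}
Let $m\ge0$ and $s\ge0$. There is $\varepsilon>0$ such that the following holds for all $\psi_0\in H^s$ with $\norm{\psi_0}_{\cB}\le\varepsilon$.
\begin{enumerate}
\item[(i)] The problem \eqref{Dirac} has a global solution $\psi\in C(\R;H^s)$, unique in the class described in Section \ref{secfix}. It satisfies $\sup_t\norm{\psi(t)}_{H^s}\lesssim\norm{\psi_0}_{H^s}$ and scatters in $H^s$ to free waves as $t\to\pm\infty$.
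\item[(ii)] Two such solutions satisfy $\sup_t\norm{\psi(t)-\psi'(t)}_{E}\lesssim\norm{\psi_0-\psi_0'}_E$ for $E=L^2$ and for $E=\cB$.
\item[(iii)] If also $\psi_0\in L^{2,\sigma}$ with $0<\sigma<1$, then $\psi$ is bounded and scatters in $L^{2,\sigma}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $m\ge0$. Suppose that $w(r^2)\lesssim w(r)$ for $r\ge2$ and that
$$\liminf_{r\to\infty}\frac{w(r)^2}{\log r}=0 .$$
For all $\varepsilon,T>0$ there are $c>0$ and data $f_k,f_k'\in C_c^\infty(\R^3;\C^4)$ with
$$\norm{f_k}_{H^w},\ \norm{f_k'}_{H^w}\le\varepsilon,\qquad \norm{f_k-f_k'}_{H^w}\to0,$$
whose solutions $\psi_k,\psi'_k$ exist in $C([0,T];H^1)$ and satisfy $\norm{\psi_k(T)-\psi_k'(T)}_{B^w}\ge c$. In particular, taking $w=1$, the flow is not uniformly continuous on any ball about the origin in $L^2$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $s,\sigma>0$ we have $\norm f_{\cB}\lesssim\norm f_{H^s}$ and $\norm f_\cB\lesssim\norm f_{L^{2,\sigma}}$. So Theorem \ref{thm1} covers the data treated for \eqref{Dirac} in \cite{T,Y,CHL,H}, and sums of such data. It applies whenever $\psi_0\in L^2$ and $\norm{P_\lambda\psi_0}_{L^2}\le\varepsilon\log^{-1/2}(e+\lambda)$ for all $\lambda$. Since $\sum_\lambda1/\log(e+\lambda)=\infty$, the charge can be arbitrarily large.
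\item It is observed in \cite[Remark 1]{T} that a gain in the dyadic quadrilinear estimate would give $s=0$ by contraction. Theorem \ref{thm2} rules out any such argument. Lemma \ref{key} below shows that there is a power gain unless all four frequencies are comparable, and at most one logarithm is lost when they are.
\item Theorem \ref{thm2} disproves the endpoint statement with Lipschitz or uniformly continuous dependence. We do not decide whether all small $L^2$ data have global solutions depending merely continuously on the data.
\end{enumerate}
\end{remark}

\subsection{Reformulation of the problem}
Set $\beta=\gamma^0$, $\alpha^j=\gamma^0\gamma^j$, $H=\alpha\cdot D+m\beta$ and $\ip ab=b^\dagger a$. The matrices $\alpha^j,\beta$ are Hermitian, anticommute, and have square $I$. Equation \eqref{Dirac} becomes
$$(\partial_t+iH)\psi=i\cN(\psi),\qquad \cN(\psi)=(V\ast\ip{\beta\psi}{\psi})\beta\psi.$$
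With $U(t)=e^{-itH}$, a solution is a function $\psi\in C(\R;L^2)$ such that
\begin{gather}
\psi=U(t)\psi_0+J(\psi,\psi,\psi),\label{integral}\\
J(u_1,u_2,u_3)=i\int_0^tU(t-t')\big[(V\ast\ip{\beta u_1}{u_2})\beta u_3\big](t')\,dt'.\notag
\end{gather}
Since $V\in L^2$, the expression in brackets maps $(L^2)^3$ continuously into $L^1\subset H^{-2}$. For $\theta\in\{+,-\}$ let
$$\Pi_\theta(\xi)=\frac12\Big(I+\theta\,\frac{\alpha\cdot\xi+m\beta}{\langle\xi\rangle_m}\Big),\qquad\langle\xi\rangle_m=(m^2+|\xi|^2)^{1/2},$$
and $\Pi_\theta=\Pi_\theta(D)$. Then $U(t)\Pi_\theta=e^{-i\theta t\langle D\rangle_m}\Pi_\theta$.

As noted in \cite{H}, the worst interaction involves four waves of comparable frequency, with opposite signs in each factor $\overline\psi\psi$. Such waves can collide head on, and the null structure gives nothing. If they lie in a tube of radius $1/R$, the potential on the tube has size $\log R$, like that of a charged wire. We prove Theorem \ref{thm2} by showing that the waves then follow the massless Thirring model with a coupling of size $\log R$. The use of approximate solutions with amplitude dependent phases is modelled on \cite{KPV,CCT}.

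For Theorem \ref{thm1} we cannot afford any further loss, such as the one caused by interpolating between $U^2$ and $U^4$. We therefore add to the $V^2$ norm a norm measuring the charge that crosses monotone staircases. This is a physical space approach to transversal estimates, in the spirit of \cite{PV} and of the div-curl lemma in \cite{WZ}. The chain and antichain argument behind it is Mirsky's \cite{M}; such arguments appear in geometric measure theory in \cite{ACP}.

Section \ref{secspaces} introduces the function spaces. Sections \ref{seclin} and \ref{secbil} contain the linear and bilinear estimates. Section \ref{secred} derives Theorem \ref{thm1} from a dyadic quadrilinear estimate, which is proved in Section \ref{seckey}. Section \ref{secflux} proves the two lemmas on flux norms, and Section \ref{secill} proves Theorem \ref{thm2}.

\section{Notation and function spaces}\label{secspaces}

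\subsection{Notation}
The letters $\lambda,\mu$ denote dyadic numbers $\ge1$. The symbol of $P_\lambda$ is smooth, radial, nonnegative and supported in $\cA_\lambda$, where $\cA_1=\{|\xi|\le2\}$ and $\cA_\lambda=\{\lambda/2\le|\xi|\le2\lambda\}$ otherwise. A function \emph{has frequency $\lambda$} if its spatial Fourier transform is supported in $\cA_\lambda$. We write $\norm\cdot$ for the norm of $L^2_x$ or $L^2_{t,x}$, and
$$\norm b_{(\mu)}=\mu^{-1}\norm{\one_{\cA_\mu}(D)b}_{L^2_{t,x}},\qquad k_\lambda(x)=\lambda^3(1+\lambda|x|)^{-4}.$$
We fix a small absolute constant $\eta<1/100$, chosen in Section \ref{secflux}, and a dyadic $M\ge(100+m)/\eta$. Implicit constants may depend on $m,s,\eta,M$.

For $e\in S^2$ let $\kappa_e(\xi)$ be a fixed smooth nonnegative function of $e\cdot\xi/|\xi|$, supported where $|\xi/|\xi|-e|\le\eta$ and normalized by $\int_{S^2}\kappa_e\,de=1$. Put $Q_{\theta,e}=\kappa_e(D)\Pi_\theta$. On functions of frequency $\lambda\ge M$ this operator is convolution with a kernel of size $O(k_\lambda)$. The wave $Q_{\theta,e}u$ moves with velocity close to $\theta e$.

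\subsection{The space $V^2$}
For right-continuous $u:\R\to L^2$ let
$$\norm u_{V^2}=\sup_t\norm{u(t)}+\sup_{t_0<\dots<t_n}\Big(\sum_k\norm{U(-t_k)u(t_k)-U(-t_{k-1})u(t_{k-1})}^2\Big)^{1/2}.$$
If this is finite, $U(-t)u(t)$ has limits as $t\to\pm\infty$. Summing along arithmetic progressions of step $h$ gives
\begin{equation}\label{mod}
\norm u_{\rm mod}:=\sup_{h>0}h^{-1/2}\norm{u(\cdot+h)-U(h)u}_{L^2_{t,x}}\le\norm u_{V^2}.
\end{equation}
We also use the transfer principle, which follows from the embedding $V^2_{-,rc}\subset U^4$ in \cite{HHK}. If $\norm\cdot_E$ is a continuous seminorm on $L^2_x$ and $\norm{U(t)f}_{L^4_tE}\le C\norm f$ for all $f$, then $\norm u_{L^4_tE}\lesssim C\norm u_{V^2}$.

\subsection{Flux norms}
A \emph{staircase} is the boundary $\Gamma$ of a set
\begin{equation}\label{stair}
\cD=\{t<t_0\}\cup\bigcup_{k=1}^n\{t_{k-1}\le t<t_k,\ p<p_k\}
\end{equation}
in the $(t,p)$-plane, where $t_0<\dots<t_n$ and $p_1>\dots>p_n$. Every finite path whose steps either increase $t$ or decrease $p$ lies in a staircase. For $\omega\in S^2$ define
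$$\cR_\omega F(t,p)=\int_{x\cdot\omega=p}F(t,x)\,dS(x),\qquad
\norm u_{Y_\omega}^2=\sup_\Gamma\int_\Gamma\cR_\omega|u|^2\,d\ell,$$
where $d\ell$ is arc length. This norm is monotone in $|u|$ and translation invariant. Hence
\begin{equation}\label{conv}
\norm{k\ast|u|}_{Y_\omega}\le\norm k_{L^1}\norm u_{Y_\omega}.
\end{equation}
For $u$ of frequency $\lambda\ge M$ put
$$\norm u_{Y(a)}=\sup\big\{\norm{Q_{\theta,e}u}_{Y_\omega}:\ \theta\,e\cdot\omega\ge a\big\}.$$
For $\lambda<M$ the terms $\norm\cdot_{Y(a)}$ below are omitted. Solutions and test functions of frequency $\lambda$ are measured in
\begin{align*}
\norm u_{X_\lambda}&=\norm u_{V^2}+\norm u_{Y(1/16)},\\
\norm v_{Z_\lambda}&=\norm v_{L^\infty_tL^2_x}+\lambda^{-1/2}\norm v_{L^4_{t,x}}+\norm v_{\rm mod}+\norm v_{Y(1/8)} .
\end{align*}
Elements of $X_\lambda$ are continuous in $t$ with values in $L^2$. Elements of $Z_\lambda$ are right-continuous and may have finitely many jumps. By Fatou's lemma the $X_\lambda$ norm is lower semicontinuous under locally uniform convergence in $L^2$, and $X_\lambda$ is complete.

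\subsection{Rotations}
Let $g$ be the rotation by the angle $|g|\le1$ about a unit vector $n$. Set
$$T_gu(x)=e^{-i|g|\,n\cdot\Sigma/2}\,u(g^{-1}x),$$
where $\Sigma^j=\operatorname{diag}(\sigma^j,\sigma^j)$ and $\sigma^j$ are the Pauli matrices. Then $T_g$ commutes with $H$, $\beta$, $P_\lambda$ and $|\Omega|$, and
$$Q_{\theta,e}T_g=T_gQ_{\theta,g^{-1}e},\qquad T_gJ(u_1,u_2,u_3)=J(T_gu_1,T_gu_2,T_gu_3).$$
In particular $T_g$ is an isometry of $X_\lambda$ and $Z_\lambda$. Put
$$\osc_E(u,\delta)=\sup_{|g|\le\delta}\norm{T_gu-u}_E,\qquad A_N=\avg_{|g|\le1/N}T_g,$$
with the average taken in Haar measure. The operators $A_N$ have norm at most $1$ on $X_\lambda$ and $Z_\lambda$. They commute with all $T_g$, because $|g|$ is invariant under conjugation.

For $f\in L^2$, $0<\delta\le1$ and a large constant $C$,
\begin{equation}\label{osc}
\begin{split}
\osc_{L^2}(f,\delta)&\lesssim\norm{\min\{1,\delta\langle\Omega\rangle\}f},\\
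\norm{\one_{|\Omega|\ge C/\delta}f}&\lesssim\osc_{L^2}(f,\delta)+\delta\norm f .
\end{split}
\end{equation}
Indeed, the matrix factor in $T_g$ is $I+O(|g|)$. On spherical harmonics of degree $l$ the rotation has eigenvalues $e^{ij|g|}$, $|j|\le l$, which gives the first bound. By Schur's lemma its average over $|g|\le\delta$ is the scalar
$$\avg_{|g|\le\delta}\frac{\sin((l+\frac12)|g|)}{(2l+1)\sin(|g|/2)}=O\Big(\frac1{l\delta}\Big),$$
which gives the second. Integrating \eqref{osc}, we get
\begin{equation}\label{Bnorm}
\norm f_\cB^2\sim\sup_\lambda\Big(\norm{P_\lambda f}^2+\int_{1/\lambda}^1\osc_{L^2}(P_\lambda f,\delta)^2\,\frac{d\delta}\delta\Big).
\end{equation}
Accordingly we define
\begin{gather*}
\norm u_{\cX_\lambda}^2=\norm u_{X_\lambda}^2+\int_{1/\lambda}^1\osc_{X_\lambda}(u,\delta)^2\,\frac{d\delta}\delta,\\
\norm u_\cX=\sup_\lambda\norm{P_\lambda u}_{\cX_\lambda},\qquad
\norm u_{X^s}^2=\sum_\lambda\lambda^{2s}\norm{P_\lambda u}_{X_\lambda}^2 .
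\end{gather*}
These norms are invariant under $T_g$. The last two control the norms of $L^\infty_t\cB$ and $L^\infty_tH^s$ respectively.

\section{Linear and transversal estimates}\label{seclin}

Let $\{\chi_q\}$ be a smooth partition of unity formed by the translates over $\mu\mathbb Z^3$ of one bump function at scale $\mu$. Let $\tilde\chi_q$ be the translates of a wider bump, with $\tilde\chi_q=1$ within distance $2\mu$ of the support of $\chi_q$. Write $S_\mu u=(\sum_q|\chi_q(D)u|^2)^{1/2}$, and define $\tilde S_\mu$ likewise. Both square functions are bounded on $L^4$, uniformly in $\mu$ \cite{R}.

\begin{lemma}[Strichartz estimates]\label{str}
If $u$ has frequency $\lambda$, then $\norm u_{L^4_{t,x}}\lesssim\lambda^{1/2}\norm u_{V^2}$. If moreover $M\mu\le\lambda$, then $\norm{S_\mu u}_{L^4_{t,x}}\lesssim(\mu\lambda)^{1/4}\norm u_{V^2}$. In particular $\norm u_{Z_\lambda}\lesssim\norm u_{X_\lambda}$.
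\end{lemma}

\begin{proof}
For $f$ of frequency $\lambda$ we have $\|e^{\pm it\langle D\rangle_m}f\|_{L^4}\lesssim\lambda^{1/2}\norm f$ by \cite{S}. If $\hat f$ is also supported in a cube of side $O(\mu)$, the factor improves to $(\mu\lambda)^{1/4}$; see \cite{KT} for $m=0$ and \cite[Lemma 3.1]{BH} for $m>0$. Square-summing over cubes gives the second bound for free waves. The transfer principle and \eqref{mod} finish the proof.
\end{proof}

The next two lemmas are proved in Section \ref{secflux}.

\begin{lemma}[Crossing waves]\label{cross}
Let $u,v$ be piecewise continuous in $t$ with values in $H^1$, and let $a,b\in[\frac12,2]$. Then
$$\iint\cR_\omega|u|^2(t,ap)\;\cR_\omega|v|^2(t,bp)\,dt\,dp\lesssim\norm u_{Y_\omega}^2\norm v_{Y_{-\omega}}^2 .$$
In particular $\norm{\cR_\omega(|u||v|)}_{L^2_{t,p}}\lesssim\norm u_{Y_\omega}\norm v_{Y_{-\omega}}$.
\end{lemma}

\begin{lemma}[Energy inequality]\label{energy}
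Let $f\in L^2$, $F\in C(\R;H^{-2})$ and $u=U(t)f+\int_0^tU(t-t')F(t')\,dt'$. Then
$$\norm{P_\lambda u}_{X_\lambda}\lesssim\norm{P_\lambda f}+\sup_v\Big|\iint\ip Fv\,dx\,dt\Big|,$$
where $v$ ranges over functions with $\norm v_{Z_\lambda}\le1$ and bounded support in time.
\end{lemma}

\section{Null structure and bilinear estimates}\label{secbil}

\subsection{Estimates at one output frequency}
The null structure used in (ii) below is the one of \cite{DFS,BH,T}.

\begin{lemma}\label{bil}
Let $\norm u_{Z_{\lambda_1}},\norm v_{Z_{\lambda_2}}\le1$, and suppose that $\norm u_{X_{\lambda_1}}\le1$ or $\norm v_{X_{\lambda_2}}\le1$.
\begin{enumerate}
\item[(i)] For every $\mu$,
$$\norm{\ip{\beta u}v}_{(\mu)}\lesssim\Big(\frac{\lambda_1\wedge\lambda_2}{\lambda_1\vee\lambda_2}\Big)^{1/2}.$$
\item[(ii)] If $M\mu\le\lambda_1\wedge\lambda_2$, then $\norm{\ip{\beta\Pi_\theta u}{\Pi_\theta v}}_{(\mu)}\lesssim(\mu/\lambda_1)^{1/4}$.
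\item[(iii)] If $M\mu\le\lambda_1\wedge\lambda_2$, then $\norm{\ip{\beta\Pi_\theta u}{\Pi_{-\theta}v}}_{(\mu)}\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (ii) and (iii) the left side vanishes unless $\lambda_1\sim\lambda_2$.

(ii) By symmetry let $\norm u_{X_{\lambda_1}}\le1$. On $\cA_\mu$ the form has the same Fourier transform as
$$\sum_q\ip{\beta\Pi_\theta\chi_q(D)u}{\Pi_\theta\tilde\chi_q(D)v}.$$
Let $\xi_q$ be the center of $q$. Replacing $\Pi_\theta$ by $\Pi_\theta(\xi_q)$ in either factor produces a convolution with a kernel of size $O((\mu/\lambda_1)k_\mu)$. Moreover
$$\Pi_\theta(\xi_q)\beta\,\Pi_\theta(\xi_q)=\theta m\langle\xi_q\rangle_m^{-1}\Pi_\theta(\xi_q)=O(1/\lambda_1).$$
So the $q$-th term is at most a constant times
$$\frac\mu{\lambda_1}\,(k_\mu\ast|\chi_q(D)u|)\,(k_\mu\ast|\tilde\chi_q(D)v|).$$
By the Cauchy--Schwarz, H\"older and Minkowski inequalities and Lemma \ref{str}, the $L^2_{t,x}$ norm of the sum is
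$$\lesssim\frac\mu{\lambda_1}\norm{S_\mu u}_{L^4}\|\tilde S_\mu v\|_{L^4}\lesssim\mu\,(\mu/\lambda_1)^{1/4}.$$

(iii) The two input frequencies differ by at most $2\mu$, so their directions differ by at most $8/M\le\eta$. Hence, on $\cA_\mu$, the form has the same Fourier transform as
\begin{equation}\label{caps}
\iint_{|e-e'|\le3\eta}\ip{\beta Q_{\theta,e}u}{Q_{-\theta,e'}v}\,de\,de'.
\end{equation}
Suppose $|e\cdot\omega|\ge\frac14$. Then one of $Q_{\theta,e}u$, $Q_{-\theta,e'}v$ is bounded in $Y_\omega$ and the other in $Y_{-\omega}$. By Lemma \ref{cross},
\begin{equation}\label{radon}
\norm{\cR_\omega\big(|Q_{\theta,e}u|\,|Q_{-\theta,e'}v|\big)}_{L^2_{t,p}}\lesssim1.
\end{equation}
Bernstein's inequality in the two variables orthogonal to $\omega$ gives $\norm b_{(\mu)}\lesssim\norm{\cR_\omega|b|}_{L^2_{t,p}}$. Taking $\omega=e$ proves (iii).

(i) If $M\mu\le\lambda_1\wedge\lambda_2$, use (ii) and (iii). Otherwise the left side vanishes unless $\mu\sim\lambda_1\vee\lambda_2$, and it is at most $\mu^{-1}\norm u_{L^4}\norm v_{L^4}\le\mu^{-1}(\lambda_1\lambda_2)^{1/2}$.
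\end{proof}

\subsection{Summing the output frequencies}
Part (iii) has no gain in $\mu$. The next lemma sums all $\mu$ at once, in physical space, when one of the waves is averaged over rotations.

\begin{lemma}\label{wire}
Let $N\ge1/\eta$, $\lambda_j\ge M$, $\norm{u_j}_{Z_{\lambda_j}}\le1$, $u_1\in X_{\lambda_1}$, and $|e_1-e_2|,|e_3-e_4|\le3\eta$. Put
$$W=|Q_{\theta,e_1}A_Nu_1|\,|Q_{-\theta,e_2}u_2|,\qquad W'=|Q_{\theta',e_3}u_3|\,|Q_{-\theta',e_4}u_4|.$$
Then
$$\iiint\frac{W(t,x)W'(t,y)}{|x-y|}\,dx\,dy\,dt\lesssim\log N .$$
\end{lemma}

\begin{proof}
By a finite covering we may restrict $y$ to a cone $|y/|y|-e_0|\le\frac18$. A belt $\{|\omega\cdot e|<\frac14\}$ occupies a quarter of the sphere. So there is $\omega$ with $|\omega\cdot e_j|\ge\frac14$ for $j=0,1,3$, and we choose its sign so that $\theta e_1\cdot\omega>0$. Write $p=y\cdot\omega$ and $r=|y|/N$. Then $|p|/N\le r\le8|p|/N$. By \eqref{radon}, $\cR_\omega W$ and $\cR_\omega W'$ are bounded in $L^2_{t,p}$.

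\emph{The region $|x-y|>r$.} With $p'=x\cdot\omega$ we have
$$|x-y|^{-1}\le2\,(|p-p'|+|p|/N)^{-1}.$$
This kernel is homogeneous of degree $-1$. By Schur's test with the weight $|p|^{-1/2}$, its norm on $L^2(\R)$ is at most a constant times
$$\int_\R\frac{|p'|^{-1/2}\,dp'}{|1-p'|+1/N}\lesssim\log N .$$

\emph{The region $|x-y|\le r$.} Let $f_1=Q_{\theta,e_1}A_Nu_1$, $f_2=Q_{-\theta,e_2}u_2$, and
$$F=k_{\lambda_1}\ast\int_{|e-e_1|\le3\eta}|Q_{\theta,e}u_1|\,de .$$
By \eqref{conv}, $\norm F_{Y_\omega}\lesssim1$, and also $\norm{f_2}_{Y_{-\omega}}\le1$. For $|g|\le1/N$,
$$Q_{\theta,g^{-1}e_1}u_1=\kappa_{g^{-1}e_1}(D)\int_{|e-e_1|\le3\eta}Q_{\theta,e}u_1\,de=O(F).$$
Consequently $|f_1(t,x)|^2\lesssim\avg_{|g|\le1/N}F(t,g^{-1}x)^2$.

Fix $x'$ and $0<d\le r$. If $|g|\le1/N$ and $|gx'-y|\le d$, then $|x'|\sim|y|$ and $|x'-y|\le3r$. The direction of $gx'$ is confined to a cap of radius $O(d/|y|)$, and the remaining rotation about $x'$ to an arc of length $O(1/N)$. So these $g$ form a fraction $O((d/r)^2)$ of $\{|g|\le1/N\}$. Substituting $x=gx'$ and summing over $d=2^{-j}r$, we obtain
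$$\int_{|x-y|\le r}\frac{|f_1|^2}{|x-y|^{3/2}}\,dx\lesssim r^{-3/2}\int_{|x'-y|\le3r}F^2\,dx'.$$
Now apply Cauchy--Schwarz with $|x-y|^{-1}=|x-y|^{-3/4}|x-y|^{-1/4}$, and integrate over the planes orthogonal to $\omega$. The result is
\begin{align*}
&\Big(\int_{|x-y|\le r}\frac{W(t,x)}{|x-y|}\,dx\Big)^2\\
&\quad\lesssim r^{-3/2}\int_{|p'-p|\le3r}\cR_\omega F^2(t,p')\,dp'\int_{|p''-p|\le r}\frac{\cR_\omega|f_2|^2(t,p'')}{|p''-p|^{1/2}}\,dp''\\
&\quad\lesssim\int_{-24}^{24}\int_{-8}^{8}\cR_\omega F^2\big(t,(1+\tfrac aN)p\big)\,\cR_\omega|f_2|^2\big(t,(1+\tfrac bN)p\big)\,\frac{db\,da}{|b|^{1/2}}=:G(t,p)^2 .
\end{align*}
Lemma \ref{cross} gives $\norm G_{L^2_{t,p}}\lesssim1$. So this region contributes at most a constant times $\iint G\,\cR_\omega W'\,dt\,dp\lesssim1$.
\end{proof}

\section{Reduction of Theorem \ref{thm1} to nonlinear estimates}\label{secred}

\subsection{Dyadic quadrilinear estimates}
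Put
$$I(u_1,u_2,u_3,u_4)=\iint(V\ast\ip{\beta u_1}{u_2})\,\ip{\beta u_3}{u_4}\,dx\,dt.$$
Let $\lmin$ and $\lmax$ be the smallest and the largest of $\lambda_1,\dots,\lambda_4$.

\begin{lemma}\label{key}
There is a constant $L$ with the following property. Let $\norm{u_j}_{X_{\lambda_j}}\le1$ for $j=1,2,3$, and let $u_4$ have bounded support in time and $\norm{u_4}_{Z_{\lambda_4}}\le1$.
\begin{enumerate}
\item[(a)] If $\lmax>L\lmin$, then $|I|\lesssim(\lmin/\lmax)^{1/8}$.
\item[(b)] If $\lmax\le L\lmin$, then $|I|\lesssim\log(2\lmax)$.
\item[(c)] If $\lmax\le L\lmin$, $N\ge1/\eta$, and $A_N$ is applied to one of $u_1,u_2,u_3$, then $|I|\lesssim\log N$.
\end{enumerate}
\end{lemma}

This is proved in Section \ref{seckey}.

\subsection{Trilinear estimates}

\begin{proposition}\label{tri}
For $u,u_1,u_2,u_3\in X^0\cap\cX$ and $\{i,j,k\}=\{1,2,3\}$,
\begin{align}
\norm{J(u_1,u_2,u_3)}_{X^0}&\lesssim\norm{u_i}_{X^0}\norm{u_j}_\cX\norm{u_k}_\cX,\label{t1}\\
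\norm{J(u,u,u)}_{X^s}&\lesssim\norm u_{X^s}\norm u_\cX^2,\label{t2}\\
\norm{J(u_1,u_2,u_3)}_{\cX}&\lesssim\norm{u_1}_\cX\norm{u_2}_\cX\norm{u_3}_\cX.\label{t3}
\end{align}
\end{proposition}

\begin{proof}
We first show that, for inputs of frequencies $\lambda_1,\lambda_2,\lambda_3$,
\begin{equation}\label{dyadic}
\norm{P_{\lambda_4}J(u_1,u_2,u_3)}_{X_{\lambda_4}}\lesssim\Big(\frac\lmin\lmax\Big)^{1/8}\norm{u_i}_{X_{\lambda_i}}\norm{u_j}_{\cX_{\lambda_j}}\norm{u_k}_{\cX_{\lambda_k}}.
\end{equation}
If $\lmax>L\lmin$, this follows from Lemmas \ref{energy} and \ref{key}(a). Suppose $\lmax\le L\lmin$.

Let $N_n=\eta^{-2^n}$ and $\mathsf A_n=A_{N_n}$. Given $u\in\cX_\lambda$, let $n_\ast$ be the least $n\ge0$ with $N_n\ge\lambda$. If $n_\ast=0$, put $v_0=u$. Otherwise put
$$v_0=\mathsf A_1u,\qquad v_n=(\mathsf A_{n+1}-\mathsf A_{n-1})u\quad(0<n<n_\ast),\qquad v_{n_\ast}=u-\mathsf A_{n_\ast-1}\mathsf A_{n_\ast}u .$$
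The averages commute, so the sum telescopes:
$$u=\sum_{n<n_\ast}\mathsf A_nv_n+v_{n_\ast}.$$
For $1\le n\le n_\ast$ we have $\norm{v_n}_{X_\lambda}\le2\osc_{X_\lambda}(u,1/N_{n-1})$. The intervals $[1/N_{n-1},1/N_{n-2}]$ do not overlap, lie in $[1/\lambda,1]$, and have logarithmic length $\sim2^n$. Since $\osc$ is nondecreasing in $\delta$,
$$\sum_{n\le n_\ast}2^n\norm{v_n}_{X_\lambda}^2\lesssim\norm u_{\cX_\lambda}^2 .$$
Decompose $u_j$ and $u_k$ in this way, with pieces $v_n$ and $v'_{n'}$. For each pair apply Lemma \ref{key}(c) to the piece with the smaller index, or Lemma \ref{key}(b) if that piece is the last one. By Lemma \ref{energy}, the left side of \eqref{dyadic} is at most a constant times
$$\norm{u_i}_{X_{\lambda_i}}\sum_{n,n'}2^{\min\{n,n'\}}\norm{v_n}_{X_{\lambda_j}}\norm{v'_{n'}}_{X_{\lambda_k}}.$$
As $2^{\min\{n,n'\}}=2^{n/2}2^{n'/2}2^{-|n-n'|/2}$, Schur's test gives \eqref{dyadic}.

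For general inputs, the Littlewood--Paley expansion of $J$ converges in $H^{-2}$, locally uniformly in time. So we may sum \eqref{dyadic}. Since
$$\sum_{\lambda_j,\lambda_k}(\lmin/\lmax)^{1/8}\lesssim\min\{\lambda_i/\lambda_4,\lambda_4/\lambda_i\}^{1/10},$$
Schur's test gives \eqref{t1}. For \eqref{t2} choose $i$ so that $\lambda_i$ is the largest input frequency. Then $\lambda_4^s\lesssim\lambda_i^s$ in every nonzero term, and the same argument applies.

For \eqref{t3}, return to dyadic inputs. Write $T_gJ-J$ as a sum of three terms, each containing one difference $T_gu_i-u_i$, and apply \eqref{dyadic} with this $i$. Because $\osc_{X_{\lambda_i}}(u_i,\delta)\le2\norm{u_i}_{X_{\lambda_i}}$,
$$\int_{1/\lambda_4}^1\osc_{X_{\lambda_i}}(u_i,\delta)^2\,\frac{d\delta}\delta\lesssim\log(2\lmax/\lmin)\norm{u_i}_{\cX_{\lambda_i}}^2 .$$
Therefore
$$\norm{P_{\lambda_4}J}_{\cX_{\lambda_4}}\lesssim(\lmin/\lmax)^{1/10}\prod_{j=1}^3\norm{u_j}_{\cX_{\lambda_j}}.$$
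For fixed $\lambda_4$ the factor is summable over $\lambda_1,\lambda_2,\lambda_3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{secfix}
Lemma \ref{energy} with $F=0$ and \eqref{Bnorm} give a constant $C_0$ such that
$$\norm{U(t)f}_{X^s}\le C_0\norm f_{H^s},\qquad\norm{U(t)f}_\cX\le C_0\norm f_\cB .$$
By lower semicontinuity, the set
$$\{u:\ \norm u_\cX\le2C_0\varepsilon,\ \norm u_{X^s}\le2C_0\norm{\psi_0}_{H^s}\}$$
is complete in the metric of $X^0$. For small $\varepsilon$, the right side of \eqref{integral} maps it into itself by \eqref{t2} and \eqref{t3}, and is a contraction by \eqref{t1}. This gives the solution $\psi$. By \eqref{t1} it is unique among all $u\in X^0$ with $\norm u_\cX\le2C_0\varepsilon$.

Each $U(-t)P_\lambda\psi(t)$ is continuous and has limits as $t\to\pm\infty$. The $X^s$ norm bounds the high frequency tails in $H^s$ uniformly in time. So $\psi\in C(\R;H^s)$, and $U(-t)\psi(t)$ converges in $H^s$ to limits $f_\pm$. This proves (i).

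Applying \eqref{t1} and \eqref{t3} to the difference of two solutions gives
$$\norm{\psi-\psi'}_{X^0}\lesssim\norm{\psi_0-\psi_0'},\qquad\norm{\psi-\psi'}_\cX\lesssim\norm{\psi_0-\psi_0'}_\cB,$$
which proves (ii). Taking $\psi'=T_g\psi$ yields
$$\sup_t\osc_{L^2}(U(-t)\psi(t),\delta)\lesssim\osc_{L^2}(\psi_0,\delta).$$
By \eqref{osc}, for $0<\sigma<1$,
$$\norm f_{L^{2,\sigma}}^2\sim\norm f^2+\int_0^1\delta^{-2\sigma}\osc_{L^2}(f,\delta)^2\,\frac{d\delta}\delta.$$
So $\psi$ is bounded in $L^{2,\sigma}$, and dominated convergence gives $U(-t)\psi(t)\to f_\pm$ in $L^{2,\sigma}$. \qed

\section{Proof of Lemma \ref{key}}\label{seckey}

Write $b_{12}=\ip{\beta u_1}{u_2}$ and $b_{34}=\ip{\beta u_3}{u_4}$. Since $\hat V(\xi)=4\pi(1+|\xi|^2)^{-1}$,
\begin{equation}\label{Imu}
I=\sum_\mu I_\mu,\qquad I_\mu=\iint(P_\mu V\ast b_{12})\,b_{34},\qquad|I_\mu|\lesssim\norm{b_{12}}_{(\mu)}\norm{b_{34}}_{(\mu)}.
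\end{equation}
We use only that all four functions are bounded in the $Z$ norms, and that one function in each pair is bounded in the $X$ norm. So the two pairs play the same role.

\subsection{Proof of (a)}
Assume that $\nu:=\lambda_1\vee\lambda_2\le\lambda_3\vee\lambda_4=\lmax$. Let $r_{12},r_{34}\le1$ be the ratios of the smaller to the larger frequency in the two pairs. Then $\lmin/\lmax\ge r_{12}r_{34}\,\nu/\lmax$.

If $\min\{r_{12},r_{34}\}\le1/16$, only $O(1)$ values of $\mu$ contribute. Lemma \ref{bil}(i) then gives
\begin{equation}\label{a1}
|I|\lesssim(r_{12}r_{34})^{1/2}.
\end{equation}
We claim that if $\nu\le\lmax/L_0$, with $L_0$ a sufficiently large constant, then
\begin{equation}\label{a2}
|I|\lesssim(\nu/\lmax)^{1/4}.
\end{equation}
With $L=256L_0$, at least one of these two hypotheses holds. If exactly one holds, the corresponding bound implies (a). If both hold, we take the geometric mean of \eqref{a1} and \eqref{a2}.

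To prove \eqref{a2}, note that only $\mu\lesssim\nu$ contribute, so $\lambda_3\sim\lambda_4$ and $M\mu\le\lambda_3\wedge\lambda_4$. Split $u_3$ and $u_4$ by the projections $\Pi_\pm$. Equal signs contribute $O((\mu/\lmax)^{1/4})$ to $I_\mu$, by Lemma \ref{bil}(i) and (ii).

For opposite signs we use non-resonance, as in the modulation lemma of \cite{T}. From now on $b_{34}=\ip{\beta\Pi_\theta u_3}{\Pi_{-\theta}u_4}$. Let $d=\lmax/100$, and let $\zeta$ be a Schwartz function with $\int\zeta=1$ and $\hat\zeta$ supported in $[-1,1]$. Put
$$u_j^l(t)=\int d\,\zeta(dh)\,U(-h)u_j(t+h)\,dh .$$
Then $\norm{u_j^l}_{L^\infty_tL^2_x}\lesssim1$ and $\norm{u_j-u_j^l}_{L^2_{t,x}}\lesssim d^{-1/2}$. The space-time spectrum of $\Pi_\theta u_j^l$ lies in $|\tau+\theta\langle\xi\rangle_m|\le d$. Let $b^l_{12}$ and $b^l_{34}$ be formed from the $u_j^l$. By Bernstein's inequality, for either pair,
$$\norm{b-b^l}_{(\mu)}\lesssim\mu^{1/2}\norm{b-b^l}_{L^2_tL^1_x}\lesssim(\mu/\lmax)^{1/2}.$$
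The time frequencies of $b^l_{12}$ satisfy $|\tau|\le2m+4\nu+2d$, and those of $b_{34}^l$ satisfy $|\tau|\ge\lmax/2-2d$. These sets are disjoint, so $\iint(P_\mu V\ast b^l_{12})b^l_{34}=0$. Lemma \ref{bil}(i) and (iii) now bound this part of $I_\mu$ by $O((\mu/\lmax)^{1/2})$. Summation over $\mu\lesssim\nu$ gives \eqref{a2}.

\subsection{Proof of (b) and (c)}
By \eqref{Imu} and Lemma \ref{bil}(i), $|I_\mu|\lesssim1$, and $I_\mu=0$ unless $\mu\lesssim\lmax$. This proves (b).

For (c), put $\mu_0=\lmin/M$. The $O(1)$ nonzero terms with $\mu>\mu_0$ contribute $O(1)$. For $\mu\le\mu_0$ split all four functions by $\Pi_\pm$. If the signs agree in at least one pair, Lemma \ref{bil} gives the summable bound $(\mu/\lmin)^{1/4}$.

In the remaining terms replace both pairs by their expansions \eqref{caps}, which do not depend on $\mu$. The sum over $\mu\le\mu_0$ then produces the kernel $\sum_{\mu\le\mu_0}P_\mu V$. This is $V$ convolved with a rescaled Schwartz function, so it is $O(|x|^{-1})$ uniformly in $\mu_0$. Take absolute values and relabel the functions so that $A_N$ acts on the first. Lemma \ref{wire} bounds the result by $O(\log N)$. \qed

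\section{Proof of Lemmas \ref{cross} and \ref{energy}}\label{secflux}

\subsection{Proof of Lemma \ref{cross}}
Let $\rho_1,\rho_2$ be the two factors in the integral. They are continuous off finitely many lines. Dilation of $p$ preserves monotone paths and changes length by a factor of at most $2$. So $\rho_1$ has integral at most $C_1=2\norm u_{Y_\omega}^2$ along paths whose steps increase $t$ or decrease $p$. Likewise $\rho_2$ has integral at most $C_2=2\norm v_{Y_{-\omega}}^2$ along paths whose steps increase $t$ or $p$.

Take finitely many closed squares $q$ of a grid of mesh $h$, ordered componentwise. Put $x_q=h\inf_q\rho_1$ and $y_q=h\inf_q\rho_2$. For every chain there is a path of the second kind running along one side of each square of the chain, with no side counted twice. Hence $\sum y_q\le C_2$ on chains. In the same way $\sum x_q\le C_1$ on antichains.

Let $G_q\le C_2$ be the largest sum of the numbers $y$ over a chain ending at $q$. If $q<q'$, then $G_q\le G_{q'}-y_{q'}$. So for each $c$, the squares with $c\in(G_q-y_q,G_q]$ form an antichain. Therefore
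$$\sum_qx_qy_q=\int_0^{C_2}\sum_{q:\ c\in(G_q-y_q,\,G_q]}x_q\,dc\le C_1C_2 .$$
Exhaust the plane and let $h\to0$. Fatou's lemma gives the first assertion, and Cauchy--Schwarz on each plane gives the second. \qed

\subsection{A flux inequality}
Let $\lambda\ge M$, $\theta e\cdot\omega\ge1/16$, and let $u$ be in the range of $Q_{\theta,e}P_\lambda$. Suppose that $(\partial_t+iH)u=G$, where $G\in L^\infty_tL^2_x$ has bounded support in time. We identify a set $\cD$ as in \eqref{stair} with $\{(t,x):(t,x\cdot\omega)\in\cD\}$, and claim that
\begin{equation}\label{flux}
\norm u_{Y_\omega}^2\lesssim\norm u_{L^\infty_tL^2_x}^2+\sup_\cD\Big|\iint_\cD\ip Gu\,dx\,dt\Big|.
\end{equation}
Note that the right side is finite.

Let $\rho=\cR_\omega|u|^2$ and $j=\cR_\omega\ip{(\alpha\cdot\omega)u}u$. The local conservation of charge reads
$$\partial_t\rho+\partial_pj=2\operatorname{Re}\cR_\omega\ip Gu.$$
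Integrating over $\cD$, we find that $\int_\Gamma(\rho\,|dp|+j\,|dt|)$ is at most twice the right side of \eqref{flux}.

The projection $E=\frac12(I+\theta\alpha\cdot e)$ satisfies $E(\alpha\cdot\omega)E=\theta(e\cdot\omega)E$. So with $u'=(I-E)u=(\Pi_\theta-E)u$,
$$\ip{(\alpha\cdot\omega)u}u\ge\tfrac1{16}|u|^2-C|u'||u|.$$
The spectrum of $u$ lies in a box of dimensions comparable to $\lambda\times\eta\lambda\times\eta\lambda$. After rescaling this box to unit size, $\Pi_\theta(\xi)-E$ and its derivatives are $O(\eta+m/\lambda)=O(\eta)$ near it. Hence $u'=k\ast u$ with $\norm k_{L^1}\le C\eta$. These constants $C$ are absolute.

Restrict the supremum defining $Y_\omega$ to staircases with $|t_0|,|t_n|\le T$. The restricted norm is finite, since $u$ has frequency $\lambda$ and is Lipschitz in $t$ with values in $L^2$. It also satisfies \eqref{conv}. So the term $C|u'||u|$ contributes at most $C\eta$ times its square, and is absorbed once $\eta$ is small. This fixes $\eta$. Letting $T\to\infty$ proves \eqref{flux}.

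\subsection{Proof of Lemma \ref{energy}}
Call the supremum in the lemma $\mathfrak n$. Multiplication by $\one_{[-T,T)}$ is bounded on $Z_\lambda$, uniformly in $T$. By lower semicontinuity we may therefore replace $F$ by $\one_{[-T,T)}F$ and allow all $v\in Z_\lambda$ as test functions. Then $\norm{P_\lambda u}_{X_\lambda}<\infty$ by \eqref{flux}. The case $F=0$ is immediate from \eqref{flux}.

By duality in $\ell^2(L^2)$, each variation sum in $\norm{P_\lambda u}_{V^2}$ is bounded by a pairing $|\iint\ip Fv|$ with
$$v=\sum_k\one_{[t_{k-1},t_k)}U(t)P_\lambda f_k,\qquad\sum_k\norm{f_k}^2\le1 .$$
Here $\norm v_{V^2}\lesssim1$. Also $\norm v_{Y(1/8)}^2\lesssim\sum_k\norm{f_k}^2$, by the case $F=0$. So $\norm v_{Z_\lambda}\lesssim1$, and
\begin{equation}\label{V2}
\norm{P_\lambda u}_{V^2}\lesssim\norm{P_\lambda f}+\mathfrak n .
\end{equation}

Now let $\lambda\ge M$, $\theta e\cdot\omega\ge1/16$ and $\tilde u=Q_{\theta,e}P_\lambda u$. The integral in \eqref{flux} for $\tilde u$ equals $\iint\ip Fv$ with $v=Q_{\theta,e}P_\lambda(\one_\cD\tilde u)$. We claim that
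\begin{equation}\label{test}
\norm v_{Z_\lambda}\lesssim\norm{P_\lambda u}_{X_\lambda}.
\end{equation}
We have $|v|+|Q_{\theta',e'}v|\lesssim k_\lambda\ast|\tilde u|$, which bounds $v$ in $L^\infty_tL^2_x$ and $L^4_{t,x}$. Moreover $Q_{\theta',e'}v=0$ unless $\theta'=\theta$ and $|e-e'|\le2\eta$. In that case $\theta e'\cdot\omega'\ge1/8$ implies $\theta e\cdot\omega'\ge1/16$, so \eqref{conv} bounds $\norm v_{Y(1/8)}$.

It remains to bound $\norm{\one_\cD\tilde u}_{\rm mod}$. By \eqref{mod} it suffices to estimate
$$\big(\one_\cD(t+h)\,U(h)-U(h)\,\one_\cD(t)\big)\tilde u(t).$$
The group $U$ propagates at speed at most $1$, and $\cD$ is closed under decreasing $t$ or $p$. So the part of $\tilde u(t)$ where $(t+h,p+h)\in\cD$ contributes zero, and so does the part where $(t-h,p-h)\notin\cD$. The remaining points lie on the staircases $\Gamma+(a,a)$, $|a|\le h$. These sweep out area at the rate $d\ell\,da$, so the remaining part of $\tilde u$ has squared $L^2_{t,x}$ norm at most $2h\norm{\tilde u}_{Y_\omega}^2$. This proves \eqref{test}.

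Combining \eqref{flux}, \eqref{V2} and \eqref{test}, we get
$$\norm{P_\lambda u}_{X_\lambda}^2\lesssim(\norm{P_\lambda f}+\mathfrak n)^2+\mathfrak n\norm{P_\lambda u}_{X_\lambda},$$
and the lemma follows. \qed

\section{Proof of Theorem \ref{thm2}}\label{secill}

\subsection{The data}
Fix $K\ge1$, and a number $0<\varepsilon_1\le1$ that will depend only on $\varepsilon$ and $w$. Let $\lambda\to\infty$ along a dyadic sequence on which $w(\lambda)^2/\log\lambda\to0$. Constants $C_K$ may depend on $K$, $T$ and $m$, but not on $\lambda$. Set
$$R=\lambda^{1/5},\qquad\delta^2=\frac K{2\log R},\qquad n=\Big\lfloor\frac{\varepsilon_1^2}{\delta^2w(\lambda)^2}\Big\rfloor .$$
Then $\delta\to0$, $n\to\infty$, $n\lesssim\log\lambda$, $\delta\sqrt n\le1$, and $\delta\sqrt n\,w(\lambda)\to\varepsilon_1$.

Write $x=(x_1,x')$. Choose real $h\in C_c^\infty(-1,1)$ and real $\varphi_0\in C_c^\infty(\{|x'|<1\})$, both of $L^2$ norm $1$. With $y_j=(j,0)\in\R^2$ put
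$$\varphi(x')=\sum_{j=1}^nR\,\varphi_0(R(x'-y_j)),\qquad\mathcal C=\bigcup_{j=1}^n\{x:|x'-y_j|\le1/R\}.$$
Let $\mathbf e_+$ be a unit vector with $\alpha^1\mathbf e_+=\mathbf e_+$. Put $\mathbf e_-=\beta\mathbf e_+$, so that $\alpha^1\mathbf e_-=-\mathbf e_-$. The two data are
\begin{equation}\label{data}
\psi_0=\delta\,e^{i\lambda x_1}h(x_1)\varphi(x')\,(c_+\mathbf e_++c_-\mathbf e_-),\qquad c_+=1,\quad c_-\in\{1,1+1/K\}.
\end{equation}
Each describes $n$ thin tubes carrying two beams that move in opposite directions. Using many tubes keeps the total norm fixed while the charge in each tube tends to zero.

\subsection{The profile system}
Let $\cL f=\delta^2V\ast(\varphi^2f)$. On $\mathcal C$ consider
\begin{equation}\label{profile}
(\partial_t\pm\partial_1)z_\pm=i\cL(z_\pm\overline{z_\mp})\,z_\mp,\qquad z_\pm(0)=c_\pm h(x_1).
\end{equation}
Let $E$ be the algebra of $C^3$ functions on $\mathcal C$ that tend to zero with their derivatives as $|x_1|\to\infty$. Its norm is
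$$\norm f_E=\sum_{|\gamma|\le3}R^{-\gamma_2-\gamma_3}\norm{\partial^\gamma f}_{L^\infty}.$$

The function $\int V(x_1,x')\,dx_1$ equals $2\log(1/|x'|)+O(1)$ for $|x'|\le1$, and decays exponentially. Also $\int|x_1|V(x_1,x')\,dx_1=2e^{-|x'|}$. It follows that
\begin{equation}\label{logR}
\norm{V\ast(R^2\one_{\mathcal C})}_{L^\infty}\lesssim\log R,
\end{equation}
so $\cL$ has norm $O(K)$ on $E$. Next let $\phi$ be bounded and supported in the unit disc, and let $f=f(x_1)$. The same facts give, on $\mathcal C$,
$$V\ast\Big(f\sum_jR^2\phi(R(\cdot-y_j))\Big)=2\log R\,\Big(\int\phi\Big)f+O(\norm\phi_{L^\infty}\norm f_{C^1}).$$
Apply this with $\phi=\varphi_0^2$ and with its derivatives, which have mean zero. For $f=f(x_1)$ of compact support we get
\begin{equation}\label{Lapprox}
\norm{\cL f-Kf}_E\lesssim\delta^2\norm f_{C^4}.
\end{equation}

Replacing $\cL$ by $K$ in \eqref{profile} gives the massless Thirring model. It has the classical explicit solution
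$$z^\circ_\pm=c_\pm h(x_1\mp t)\exp\Big(iKc_\mp^2\int_0^th(x_1\mp t\pm2t')^2\,dt'\Big).$$
By \eqref{Lapprox}, $z^\circ_\pm$ solves \eqref{profile} up to an error of size $C_K\delta^2$ in $E$. Translations in $x_1$ form a strongly continuous group of isometries of $E$. The right side of \eqref{profile} has Lipschitz constant $C_K$ within distance $1$ of $z^\circ$. By Picard iteration and Gronwall's inequality, for large $\lambda$, \eqref{profile} has a solution on $[0,T]$ with
\begin{equation}\label{close}
\sup_{0\le t\le T}\norm{z_\pm-z_\pm^\circ}_E\le C_K\delta^2 .
\end{equation}
For each $x'$, \eqref{profile} can be read as a linear hyperbolic system in $(t,x_1)$ with bounded coefficients. So $z_\pm$ is supported in $|x_1|\le1+t$.

\subsection{Comparison with the Dirac equation}
Put
$$a_\pm=\delta\varphi z_\pm,\qquad\Psi=\sum_\pm e^{i\lambda(x_1\mp t)}a_\pm\mathbf e_\pm.$$
Then $\Psi(0)=\psi_0$ and $\ip{\beta\Psi}\Psi=2\operatorname{Re}(e^{-2i\lambda t}a_+\overline{a_-})$. Using \eqref{profile} we compute
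$$(\partial_t+iH)\Psi-i\cN(\Psi)=\sum_{k=\pm1,\pm3}e^{i\lambda(x_1+kt)}r_k,$$
where
$$r_{\mp1}=(\alpha^2\partial_2+\alpha^3\partial_3+im\beta)\,a_\pm\mathbf e_\pm,\qquad r_{\mp3}=-i\big(V\ast(a_\pm\overline{a_\mp})\big)a_\pm\mathbf e_\mp .$$
In each case $\alpha^1r_k=\sgn(k)\,r_k$, so none of these terms is resonant. Define
$$\Psi'=\sum_k\frac{i\,e^{i\lambda(x_1+kt)}\,r_k}{\lambda(k+\sgn k)},\qquad
\mathcal E=\sum_k\frac{i\,e^{i\lambda(x_1+kt)}\,(\partial_t+iH)r_k}{\lambda(k+\sgn k)} .$$
Then $(\partial_t+iH)(\Psi+\Psi')=i\cN(\Psi)+\mathcal E$.

Let $\norm f_\ast=\norm f+\lambda^{-1}\norm{\nabla f}$. Each derivative in $x'$ costs a factor $R$, and time derivatives are given by \eqref{profile}. Since $\delta\sqrt n\le1$, \eqref{close} yields
\begin{equation}\label{res}
\norm{\Psi'}_\ast+\norm{\mathcal E}_\ast\le C_KR^2/\lambda=C_K\lambda^{-3/5}\quad\text{on }[0,T].
\end{equation}

For the stability estimate put $[f]=\norm{V\ast|f|^2}_{L^\infty}^{1/2}$. We have $|V\ast(f_1f_2)|^2\le(V\ast|f_1|^2)(V\ast|f_2|^2)$. Together with the symmetry of $V$ this gives
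\begin{equation}\label{crude}
\norm{(V\ast(f_1f_2))f_3}\le\norm{f_i}\,[f_j]\,[f_k],\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}
By Hardy's inequality, $[f]^2\le2\norm f\norm{\nabla f}\le\lambda\norm f_\ast^2$. Thus $\cN$ is Lipschitz on bounded subsets of $H^1$. So \eqref{Dirac} has a unique local $H^1$ solution $\psi$, which continues as long as its $H^1$ norm stays bounded.

By \eqref{logR}, $[\Psi]+[\lambda^{-1}\nabla\Psi]\le C_K$. Hence
$$\norm{\cN(\Psi+d)-\cN(\Psi)}_\ast\le C_K\norm d_\ast\qquad\text{whenever }\norm d_\ast\le\lambda^{-1/2}.$$
Indeed, every term contains a factor $d$. In \eqref{crude} we place one such factor in $L^2$, choosing the differentiated one if the derivative falls on $d$.

Apply Gronwall's inequality to $\psi-\Psi-\Psi'$ and use \eqref{res}. This gives $\norm{\psi-\Psi}_\ast\le C_K\lambda^{-3/5}$ as long as $\norm{\psi-\Psi}_\ast\le\lambda^{-1/2}$. By continuity, for large $\lambda$ the solution exists on $[0,T]$, and
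\begin{equation}\label{stab}
\sup_{0\le t\le T}\norm{\psi-\Psi}\le\lambda^{-1/2}.
\end{equation}

\subsection{Conclusion}
The hypothesis $w(r^2)\lesssim w(r)$ implies $w(\lambda^4)\lesssim w(\lambda^{1/4})$ and $w(r)\lesssim r^{1/2}$ for $r\ge1$. Hence $w(r)\lesssim w(\lambda)(1+r/\lambda^2)$. The function $f_0=\delta e^{i\lambda x_1}h\varphi$ has $\norm{f_0}=\delta\sqrt n$ and $\norm{(|D|+|\Omega|)f_0}\lesssim n\lambda\norm{f_0}$. So $\norm{f_0}_{H^w}\le C\varepsilon_1$ for large $\lambda$, with $C$ independent of $K$. Choose $\varepsilon_1\le\varepsilon/(3C)$. Then both data \eqref{data} have $H^w$ norm at most $\varepsilon$, and their distance is at most $\varepsilon/K$.

Put $\Theta(p)=\int_0^Th(p+2t')^2\,dt'\in[0,\frac12]$. At time $T$ the two functions $z_+^\circ$ differ in modulus by
$$|h(p)|\,\big|1-e^{i(2+1/K)\Theta(p)}\big|\ge|h(p)|\,\Theta(p),\qquad p=x_1-T .$$
The number $c_T=\norm{h\Theta}_{L^2(\R)}$ is positive and independent of $K$. By \eqref{close} and \eqref{stab}, for large $\lambda$ the two solutions satisfy
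$$\psi(T)-\psi'(T)=e^{i\lambda x_1}f+O_{L^2}(\lambda^{-1/2}),$$
where
$$\tfrac12c_T\,\delta\sqrt n\le\norm f\le C_K,\qquad\norm{\nabla f}\le C_KR .$$

Removing the frequencies $|\xi|>\lambda^{1/2}$ from $f$ costs $C_KR\lambda^{-1/2}$ in $L^2$. What remains of $e^{i\lambda x_1}f$ has spectrum within $\lambda^{1/2}$ of $(\lambda,0,0)$. This ball lies in the cone over a cap of area $O(\lambda^{-1})$. The projection $\one_{|\Omega|\le\lambda^{1/4}}$ commutes with the Fourier transform, and its kernel on $S^2$ is $O(\lambda^{1/2})$. So on such functions it has norm $O(\lambda^{-1/4})$.

All these errors are negative powers of $\lambda$, whereas $\delta\sqrt n\gtrsim\varepsilon_1(\log\lambda)^{-1/2}$. On the ball above, $P_{\lambda/2}+P_\lambda+P_{2\lambda}$ is the identity. Therefore, for large $\lambda$,
$$\norm{\psi(T)-\psi'(T)}_{B^w}\ge\tfrac1{12}\,w(\lambda^{1/4})\,c_T\,\delta\sqrt n\gtrsim c_T\,\varepsilon_1,$$
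with a constant independent of $K$. Taking $K=k$ and $\lambda=\lambda(k)$ sufficiently large proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{ACP} G. Alberti, M. Cs\"ornyei and D. Preiss, \emph{Structure of null sets in the plane and applications}, European Congress of Mathematics, Eur. Math. Soc., 2005, 3--22.

\bibitem{BH} I. Bejenaru and S. Herr, \emph{On global well-posedness and scattering for the massive Dirac--Klein--Gordon system}, J. Eur. Math. Soc. 19 (2017), 2445--2467.

\bibitem{CHL} Y. Cho, S. Hong and K. Lee, \emph{Scattering and non-scattering of the Hartree-type nonlinear Dirac system at critical regularity}, arXiv:2106.01633.

\bibitem{CHL2} Y. Cho, S. Hong and K. Lee, \emph{Conditional large-data global well-posedness of Dirac equation with Hartree-type nonlinearity}, arXiv:2203.16938.

\bibitem{CL} Y. Cho and K. Lee, \emph{Small data scattering of Dirac equations with Yukawa type potentials in $L^2_x(\R^2)$}, Differential Integral Equations 34 (2021), 425--436.

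\bibitem{CCT} M. Christ, J. Colliander and T. Tao, \emph{Asymptotics, frequency modulation, and low regularity ill-posedness for canonical defocusing equations}, Amer. J. Math. 125 (2003), 1235--1293.

\bibitem{DFS} P. D'Ancona, D. Foschi and S. Selberg, \emph{Null structure and almost optimal local regularity for the Dirac--Klein--Gordon system}, J. Eur. Math. Soc. 9 (2007), 877--899.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.

\bibitem{H} S. Hong, \emph{Scattering of cubic Dirac equations with a general class of Hartree-type nonlinearity for the critical Sobolev data}, arXiv:2209.00231.

\bibitem{KPV} C. Kenig, G. Ponce and L. Vega, \emph{On the ill-posedness of some canonical dispersive equations}, Duke Math. J. 106 (2001), 617--633.

\bibitem{KT} S. Klainerman and D. Tataru, \emph{On the optimal local regularity for Yang--Mills equations in $\R^{4+1}$}, J. Amer. Math. Soc. 12 (1999), 93--116.

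\bibitem{M} L. Mirsky, \emph{A dual of Dilworth's decomposition theorem}, Amer. Math. Monthly 78 (1971), 876--877.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.

\bibitem{R} J. L. Rubio de Francia, \emph{Estimates for some square functions of Littlewood--Paley type}, Publ. Sec. Mat. Univ. Aut\`onoma Barcelona 27 (1983), 81--108.

\bibitem{S} R. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. 44 (1977), 705--714.

\bibitem{T} A. Tesfahun, \emph{Small data scattering for a cubic Dirac equation with Hartree type nonlinearity in $\R^{1+3}$}, arXiv:1710.07919.

\bibitem{WZ} S. Wang and Y. Zhou, \emph{Physical space approach to wave equation bilinear estimates revisit}, arXiv:2303.13081.

\bibitem{Y} C. Yang, \emph{Scattering results for Dirac Hartree-type equations with small initial data}, arXiv:1710.11524.

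\end{thebibliography}

\end{document}
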